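\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\F}{{\cal F}}
\newcommand{\C}{{\cal C}}
\newcommand{\HH}{{\cal H}}
\newcommand{\K}{{\cal K}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Res}{{\rm Res}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ty}{{\tilde y}}
\newcommand{\head}[1]{\vspace{15pt}\centerline{\bf #1}\nopagebreak}

\begin{document}
\parindent 8pt
\parskip 5pt

\begin{center}
{\Large\bf Infinite towers of quantum local charges\\
in symmetric space sigma models}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\small\bf ABSTRACT}
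\centerline{\parbox[t]{5.2in}{\small
The local conservation laws of two-dimensional sigma models on compact
symmetric spaces are analysed for arbitrary spin, to all orders of
perturbation theory. Their anomalies are shown to be first-order exact.
An infinite tower of commuting quantum charges is constructed for every
classical target known to have a quantum Yangian charge. For spheres,
$SU(n)/SO(n)$, $SU(2n)/Sp(n)$ and the groups $SU(n)$, $SO(2n{+}1)$ and
$Sp(n)$ there is exactly one invariant charge for each exponent modulo the
Coxeter number, and there are no others. Targets outside the Yangian list,
classical or exceptional, are shown to have no invariant local charge of
any spin greater than one.}}

\head{1. Introduction}

The sigma model on an irreducible compact symmetric space $G/H$ is always
classically integrable. Its first non-local (Yangian) charge is known to
survive quantization if the target is a group, if $H$ is
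simple,\footnote{We count $U(1)$ as simple, and regard a group as the
symmetric space $G{\times}G/G$.} and for two further families of
Grassmannians \cite{AFG,EKY}. We call these targets the \emph{Yangian
list}. Its classical members are the classical groups and
\be
\begin{gathered}
S^n\ ,\qquad SU(n)/SO(n)\ ,\qquad SU(2n)/Sp(n)\ ,\\
SO(2n)/SO(n){\times}SO(n)\ ,\qquad Sp(2n)/Sp(n){\times}Sp(n)\ .
\end{gathered}\label{list}
\ee

Much less is known about \emph{local} charges. Evans, Kagan, MacKay and
Young \cite{EKMY} used the anomaly counting of Goldschmidt and Witten
\cite{GW} to find a current of spin 3 or 4 in each model (\ref{list}). For
the other classical spaces the counting was inconclusive. Extending a
conjecture of \cite{PCM}, they suggested that in the integrable models a
whole tower of classically commuting charges \cite{PCM,EM} survives.
Komatsu, Mahajan and Shao \cite{KMS} recast the counting as an index and
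found a spin-6 current for spheres. The index is not positive at the higher
spins examined, however, and even the spin-4 counting has been questioned
for two families \cite{THC}. Infinitely many currents were obtained for
spheres, within the $1/n$ expansion, by Lowenstein and Speer \cite{LS}. The
infinitude of the related $O(n)$ series of commuting free-boson charges is
listed as open in \cite{Vitchev}.

In this paper we compute the anomaly, for all spins at once. We prove that
there is a charge for every expected spin in six families of targets, and
for all but one arithmetic progression of them in the other three. We also
prove that no higher-spin charges exist outside the Yangian list. Our
setting, like that of the counting arguments, is renormalized perturbation
theory; after section 2 the proofs are algebraic. The strategy is modelled
on that of Zamolodchikov \cite{Zam} and Feigin and Frenkel \cite{FF} for
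perturbed conformal theories, where charges form the kernel of a screening
operator and are found cohomologically.

We derive the relevant operator in section 2. In section 3 we find the
constraints it imposes in any model and state our results. Sections 4, 5
and 6 contain the proofs for the individual families. Section 7 makes a
comparison with the non-local charges and lists what remains open.

\head{2. Local operators and their quantum equations of motion}

Let $\g=\h\oplus\m$, with $H$ connected. Let $\la\ ,\,\ra$ be minus the
Killing form, and put $R(a,b,c,d)=\la[a,b],[c,d]\ra$. The Casimir operator
of $\h$ equals $\frac12$ on $\m$, and we write $\kappa$ for its action on
$\h$. With coupling $\lambda$ and
$g^{-1}\del_\pm g=A_\pm+\sqrt\lambda\,k_\pm$, where $A_\pm\in\h$ and
$k_\pm\in\m$, the field equations are
\be
D_\mp k_\pm=0\ ,\qquad F_{+-}=-\lambda[k_+,k_-]\ . \label{eom}
\ee
The $G$-invariant local operators are the $H$-invariant polynomials in the
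\emph{letters} $D_+^{n-1}k_+$ and $D_-^{n-1}k_-$ \cite{KMS}. An operator has
type $(m,\bar m)$ if it carries $m$ plus and $\bar m$ minus indices. By a
\emph{charge of spin} $s\ge1$ we mean a $G$-invariant conservation law
$\del_-J=\del_+\Theta$, with $J$ of type $(s{+}1,0)$, taken modulo total
derivatives. Negative spins follow by parity.

Introduce the notation
\[
x_n=D_+^{n-1}k_+/n!\ ,\qquad X(z)=\sum_{n\ge1}x_nz^n\ ,\qquad
k(z)=X'(z)\ ,\qquad y=k_-\ .
\]
Without an argument, $k,k',\ldots$ are evaluated at $z=0$, and $T=\la k,k\ra$.
Let $\F$ be the complex polynomials in the $x_n$, graded by giving $x_n$
\emph{level} $n$. The level of a monomial minus its number of letters is its
number of derivatives. Operators of type $(m,0)$ are the elements of $\F^H$
of level $m$, and those of type $(m,1)$ are the invariants linear in $y$. We
write $\del$ for the derivation $x_n\mapsto(n{+}1)x_{n+1}$, $\nabla_n$ for
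the gradient with respect to $x_n$, and $M_u$ for the rotation of all the
$x_n$ by $u\in\mathfrak{so}(\m)\supset\h$.

We use the standard properties of renormalized perturbation theory. The
classical invariants of each type label a basis of renormalized operators,
which become normal-ordered free-field products at $\lambda=0$. Relations
among them have coefficients which are formal power series in $\lambda$.
They obey renormalization group equations
$\mu\,dO/d\mu=\gamma(\lambda)O$, with
$\mu\,d\lambda/d\mu=\beta(\lambda)=-\beta_0\lambda^2+\ldots$ and
$\beta_0\neq0$.

\noindent\emph{First order.}
In the gauge $A_+=0$, with $z$ the coordinate along the light ray,
(\ref{eom}) says that $y$ is independent of $z$ and that
\be
\del_-k(z)=-\lambda\,[\,[y,X(z)],k(z)\,] \label{flow}
\ee
up to a $z$-independent $H$-rotation, which drops out of invariants.
Composite operators are obtained from point-split products
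$\prod_i\la u_i,k(z_i)\ra$, which need no Wilson lines in this gauge. Since
(\ref{flow}) already carries a factor $\lambda$, we find $\del_-$ to first
order by inserting it in each factor in turn and applying Wick's
theorem.\footnote{Subtractions of order $\lambda$ multiply operators of type
$(m,0)$ and so affect $\del_-$ only at order $\lambda^2$. A self-contraction
of the insertion would be a multiple of $y$, which has the wrong spin.}
After a constant rescaling of $k$, the contractions of $k(z)$ and $X(z)$
with $k(w)$ are $(z-w)^{-2}$ and $-(z-w)^{-1}$.

The single contractions between $\la u,k(z)\ra$ and $\la v,k(w)\ra$ give
\begin{align}
&\frac{R(y,X(z){-}X(w),v,u)}{(z-w)^2}
-\frac{R(y,v,k(z),u)-R(y,u,k(w),v)}{z-w}\nonumber\\
&\qquad=\sum_{p,q\ge1}z^{p-1}w^{q-1}
\big(\,p\,R(y,v,u,x_{p+q})+q\,R(y,u,v,x_{p+q})\,\big)\ ,\label{wick}
\end{align}
by the Bianchi identity. The double contractions among three factors add up
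to the cyclic sum of $R(y,u_1,u_2,u_3)/z_{12}z_{23}z_{31}$, which vanishes
for the same reason. Absorbing a constant in $\lambda$, we have
$\del_-=\lambda S_y+O(\lambda^2)$ on $\F^H$, where
$S_y=\delta_y+\Delta_y$ and
\be
\delta_y=\sum_{p,q\ge1}\frac q{p+q}\,R(y,x_p,x_q,\nabla_{p+q})\ ,\qquad
\Delta_y=\sum_{p,q\ge1}\frac1p\,R(y,\nabla_p,\nabla_q,x_{p+q})\ .\label{S}
\ee
The classical part acts by $\delta_yk(z)=[[y,X(z)],k(z)]$ and removes one
derivative, while $\Delta_y$ adds one. For example,
$S_yT=-\frac12\del\la y,k\ra$ is the trace anomaly.

From (\ref{flow}) and the left side of (\ref{wick}),
\be
[\delta_y,\del]=M_{[y,x_1]}\ ,\qquad [\Delta_y,\del]=0\ .\label{transl}
\ee
In the Fock inner product, where $x_n^\dagger=\nabla_n/n$, we have
$\Delta_y=\delta_y^\dagger$. Hence $\delta_y$ commutes with $\del^\dagger$.

\noindent\emph{All orders.}
The one-loop anomalous dimension of invariant operators is a multiple of
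$\sum_uM_u\bar M_u$, where $u$ runs over an orthonormal basis of $\h$ and
$\bar M_u$ rotates the minus letters (compare \cite{CMS}). To see this, use
normal coordinates $\xi$, in which the vertex is
$R(\xi,\del_+\xi,\xi,\del_-\xi)$. Tadpoles rescale all letters by a common
factor, and this is absorbed in $\lambda$ because $T$ is not renormalized.
The remaining logarithm is the residue of the vertex in both light-cone
coordinates. Split $\xi$ into chiral parts. A term with just one factor of
some chirality is a total derivative and has no residue. The terms with two
of each give products of rotation generators, and the Bianchi identity
combines them into $\sum_uM_u\bar M_u$.

This operator vanishes on type $(m,0)$. On type $(m,1)$, invariance reduces
it to the Casimir acting on $y$, which is a \emph{number} independent of
$m$. Thus $\gamma/\beta$ is regular at $\lambda=0$ in the first case, and is
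a scalar $\eta/\lambda$ plus a regular matrix in the second. The regular
parts are removed by changes of basis $1+O(\lambda)$, found by solving a
linear differential equation in power series. In the new bases the
operators $O$ of type $(m,0)$, and $\lambda^{-\eta}A$ for $A$ of type
$(m,1)$, are independent of $\mu$.

The matrix in $\del_-O=F(\lambda)A$ is therefore $\lambda^{-\eta}$ times a
constant. The trace anomaly fixes $\eta=-1$. Similarly the matrix of
$\del_+$ is constant, so that
\be
\del_-=\lambda S_y\ ,\qquad \del_+=\del\qquad\mbox{exactly.}\label{exact}
\ee
The quantum charges are thus the solutions, modulo $\del\F^H$, of
\be
S_yJ=\del\Theta_y\ ,\qquad J\in\F^H\ .\label{cons}
\ee

Let $\hat AB$ denote the residue of the free operator product $A(z)B(0)$.
The action of the charge of $J$ on another current $\tilde J$ is independent
of $\mu$, so it too equals its free value $\hat J\tilde J$. The prescription
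defining $S_y$ acts factor by factor. It is translation invariant apart from
the constant in $X$, which drops out of any $H$-invariant group of factors.
Hence $S_y(\hat AB)=\widehat{S_yA}\,B+\hat A\,S_yB$ for $A\in\F^H$. In
particular, if $J$ solves (\ref{cons}) then $\hat J$ commutes with $S_y$.

\head{3. Constraints on the currents and statement of results}

\noindent\emph{A consistency condition.}
Identify $\Lambda^2\m$ with $\mathfrak{so}(\m)=\h\oplus\K$, where $\K$
consists of the sums $\omega=\sum y\wedge\ty$ with $\sum[y,\ty]=0$. We show
in appendix A that for $\omega\in\K$
\be
\sum[S_y,S_\ty]=M_{E(\omega)}-\sum_u\Omega_uM_u\ ,\qquad
E(y\wedge\ty)\,x=\tfrac12\big([\kappa[y,x],\ty]-[\kappa[\ty,x],y]\big)\ ,
\label{serre}
\ee
where the $\Omega_u$ are certain quadratic operators. If $\kappa$ is scalar
then $E$ vanishes on $\K$, by the Jacobi identity.

It is convenient to replace $y$ by an anticommuting ghost $c\in\m$ subject
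to $[c,c]=0$, and to write $S=\delta+\Delta$ for $S_c$. On $H$-invariant
polynomials in $c$ and the $x_n$, the rotations in (\ref{transl}) and
(\ref{serre}) can be transferred to $c$. Their parameters $[c,x_1]$ and
$\Omega$ are built from elements $[c,x]$, which annihilate $c$ because
$[c,[c,x]]=\frac12[[c,c],x]=0$. On invariants, therefore,
\be
[S,\del]=0\ ,\qquad\mbox{and}\qquad S^2=0\quad\mbox{if $\kappa$ is scalar.}
\label{complex}
\ee

\noindent\emph{Reduction to a Cartan subspace.}
Let $\fa\subset\m$ be a maximal abelian subspace, with restricted roots
$\alpha$, root spaces $\m_\alpha$ of dimension $m_\alpha$, and Weyl group
$W$ \cite{Helgason}. Take a non-trivial solution $J$ of (\ref{cons}), and
choose the representative with $\del^\dagger J=0$. Let $J_d$ be its part
with the fewest derivatives, $d$ say. Then $\delta_yJ_d$ and
$\Delta_yJ_d+\delta_yJ_{d+2}$ are total derivatives. The first also lies in
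$\ker\del^\dagger$, so $\delta_yJ_d=0$.

We claim that $J_d$ is invariant under $z$-dependent $H$-rotations of $k(z)$.
Let $\Psi'=t\Psi k$ with $\Psi(0)=1$, and take $\xi$ in $\h$ for even
$j\ge0$ and in $\m$ for odd $j$. The dressing variations
$\Psi\,(t^{-j}\Psi^{-1}\xi\Psi)_{>0}$, where only positive powers of $t$ are
kept, represent the Lie algebra of the $t^{-j}\xi$ (see
e.g.~\cite{Schwarz}). They change $k$ by $[\Lambda_j,k]$, with
$\Lambda_0=\xi$ and $\Lambda_j=\int_0^z[\Lambda_{j-1},k]$. For $j=0,1$ they
are $M_\xi$ and $\delta_\xi$. These generate the rest, so all of them
annihilate $J_d$. Now
\[
[\Lambda_j,k]=z^j(-{\rm ad}\,x_1)^{j+1}\xi/j!+O(z^{j+1})\ ,
\]
and for regular $x_1\in\fa$ these leading coefficients fill $\fa^\perp$. The
leading coefficient of any infinitesimal rotation of $k(z)$ lies in
$\fa^\perp$, being orthogonal to the gradients of invariant polynomials. The
claim follows order by order in $z$.

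Consequently $J_d$ is a differential polynomial $f\neq0$ in the conjugate of
$k(z)$ that lies in $\fa$. Since $\del^\dagger f=0$, it is not a total
derivative. For $k=a+v$, with $a(z)\in\fa$ and $v(z)\in\fa^\perp$, that
conjugate is
\[
a+\tfrac12\sum_{\alpha>0}|v_\alpha|^2\,\alpha/\alpha(a)+O(v^3)\ .
\]
Take $y\in\fa$ and evaluate at $v=0$. Then $\delta_y$ vanishes, $\Delta_y$
contains only second derivatives in $v$, and (\ref{wick}) gives
$\Delta_y|v_\alpha|^2=-m_\alpha\,\alpha(y)\alpha(a')$. So $\Delta_yJ_d$
restricts to $-\frac14V_yf$, where $V_y$ is the derivation
\be
V_y\,a(z)=y\circ a'(z)\ ,\qquad
y\circ w=2\sum_{\alpha>0}m_\alpha\frac{\alpha(y)\,\alpha(w)}{\alpha(a(z))}
\,\alpha\ .\label{V}
\ee
In our normalization $a\circ w=w$. We conclude that $V_yf$ is a total
derivative.

\noindent\emph{The leading term has no derivatives.}
Let $e\ne0$ be the variational derivative of $f$. The flow (\ref{V}) is the
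$z$-derivative of a function of $a$ whose Jacobian is the symmetric matrix
$y\circ{}$. Varying $\int V_yf=0$ therefore gives
\be
V_y\,e=y\circ\del e\ .\label{cosym}
\ee
Setting $y=a(0)=a_0$, we find that $e$ is annihilated by the vector field
\[
{\cal U}\,a(z)=(a_0-a(z))\circ a'(z)\ ,
\]
which acts on $(a',\ldots,a^{(n)})$ at fixed regular $a_0$. Let
${\cal N}a(z)=za'(z)$ count derivatives, so that
$({\cal U}+{\cal N})e=d\,e$. The field ${\cal U}+{\cal N}$ vanishes at
$a(z)=a_0/(1-z)$, where $a'=a_0$. Moreover ${\cal U}a'=-a'\circ a'$, and for
$n\ge2$ we have ${\cal U}a^{(n)}=-(n{+}1)\,a'\circ a^{(n)}$ plus terms in
lower derivatives. The linearization at this zero is thus triangular, with
every eigenvalue $-1$. If the Taylor expansion of $e$ about it starts in
degree $j$, then $d=-j$. Hence $d=0$.

A charge is therefore determined by its derivative-free part, an invariant
polynomial $P(k)$ of degree $s{+}1$. Putting $e=\nabla P$ and $a'=a$ in
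(\ref{cosym}) gives
\be
\la y,\nabla\ra\nabla P=s\;y\circ\nabla P\qquad(y\in\fa)\ .\label{period}
\ee
This is the equation for twisted periods in the theory of Frobenius
manifolds \cite{Dubrovin}. A solution is fixed by the value of $\nabla P$ at
one regular point. A Coxeter element $w\in W$, of order $h_W$, has a regular
eigenvector $a_0$ with eigenvalue $e^{2\pi i/h_W}$ \cite{Bourbaki}.
Invariance and homogeneity give
$w\nabla P(a_0)=e^{2\pi is/h_W}\nabla P(a_0)$, so the number of charges is at
most the multiplicity of this eigenvalue.

Finally, if $J$ and $\tilde J$ are conserved then so is $\hat J\tilde J$.
Each of its terms contains a derivative, because the residue lowers the
total level by one and removes at least two letters. It is therefore trivial.

We have now established the first two of our results, which hold for every
irreducible compact symmetric space:

\noindent{\bf(i)} \emph{To all orders of perturbation theory, the quantum
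local charges are the solutions of} (\ref{cons}), \emph{with $S_y$ given by}
(\ref{S}).

\noindent{\bf(ii)} \emph{These charges commute. Each is determined by its
derivative-free part, and the number of spin $s$ is at most the number of
exponents of $W$ congruent to $s$ modulo $h_W$.}

\noindent
To state the others, let $a_\ell$ be the distinct non-zero eigenvalues of a
generic $k$ in the defining representation, and define, as in \cite{PCM,EM},
\be
P_s=\mbox{coefficient of $t^{s+1}$ in}\ \prod_\ell(1-ta_\ell)^{s/h}\ .
\label{Ps}
\ee
For spheres put $P_s=T^{(s+1)/2}$. The parameter $h$ is given in the table.
\[
\begin{array}{|c|c|c|c|}
\hline
\mbox{target}&W&h&\mbox{spins }s\\ \hline
S^n&A_1&-&\mbox{odd}\\
SU(n),\ \ SU(n)/SO(n),\ \ SU(2n)/Sp(n)&A_{n-1}&n&n\nmid s\\
SO(2n{+}1)&B_n&2n{-}1&\mbox{odd}\\
Sp(n)&C_n&2n{+}2&\mbox{odd}\\
Sp(2n)/Sp(n){\times}Sp(n)&C_n&2n{+}1&\mbox{odd},\ h\nmid s\\
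SO(2n),\ \ SO(2n)/SO(n){\times}SO(n)&D_n&2n{-}2&\mbox{odd}\\ \hline
\end{array}
\]

\noindent{\bf(iii)} \emph{Each irreducible target in the table has a quantum
charge of every spin listed, with derivative-free part $P_s$.}

\noindent
In the first four rows this attains the bound in (ii), so that:

\noindent{\bf(iv)} \emph{For the first four rows these are all the charges.
In particular $SU(3)$, $SU(3)/SO(3)$ and $SU(6)/Sp(3)$, the integrable cases
left undecided in} \cite{EKMY}, \emph{have no spin-4 current.}

\noindent{\bf(v)} \emph{A target outside the Yangian list, whether classical
or exceptional, has no charge of any spin $s\ge2$.}

\head{4. Details for the matrix models}

We prove (iii) for all rows but the first. In each case $\kappa$ is scalar,
so (\ref{complex}) applies. The complexification of $\m$ is a space of
matrices of one of three kinds, where $v^t$ denotes the orthogonal or
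symplectic transpose:

\noindent$\bullet$ traceless matrices for $SU(n)$, with $v^t=v$ in addition
for $SU(n)/SO(n)$ and $SU(2n)/Sp(n)$;
\hfill\break
$\bullet$ matrices with $v^t=-v$ for the orthogonal and symplectic groups;
\hfill\break
$\bullet$ for the Grassmannians, matrices with $v^t=-v$ which anticommute
with the traceless matrix $\Sigma={\rm diag}(1,-1)$.

\noindent
We use the trace form as inner product. In orthonormal components this only
rescales $S$.

\noindent\emph{The trace complex.}
For each family let $\C$ be the free graded-commutative algebra on formal
traces of words in the $x_n$ and $c$, allowing an insertion of $\Sigma$ for
the Grassmannians. The only relations are graded cyclicity, $c^2=0$, and
those expressing the conditions just listed. On $\C$, $\delta$ is a
derivation independent of $n$. The completeness relation for $\m$ makes
$\Delta$ an operator which cuts and joins traces, with coefficients of degree
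at most one in $n$. (No $1/n$ terms occur, since the unit matrix drops out of
$R$.) For every $n$, evaluation on matrices intertwines these operators with
the true ones.

At fixed level, evaluation is injective for large $n$, by the fundamental
theorems of invariant theory \cite{Procesi}. This remains true with the
relation $c^2=0$. Indeed, an invariant in the ideal of $[c,c]=2c^2$ has the
form $\Tr(c^2B)$ with $B$ covariant, and $B$ is a combination of words
multiplied by traces. So (\ref{complex}) holds in $\C$ for large $n$, and
hence for all $n$. It suffices to solve (\ref{cons}) in $\C$.

We use the following standard fact twice. If the spectral sequence of a
finite-dimensional filtered complex has nothing in degree one at some stage,
then the complex has no cohomology in degree one, and every degree-zero
class at that stage is the leading term of a cocycle.

Our complex is $\C/\del\C$ at level $s{+}1$, with degree the ghost number.
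The number of derivatives plus ghosts is preserved by $\delta$ and raised by
two by $\Delta$. We filter by this number and keep only its even values, so
that elements of degree one have an odd number of derivatives.

\noindent\emph{Classical cohomology.}
By appendix B, the $\delta$-cohomology $\HH$ of $\C$ is the free
graded-commutative algebra generated by
\be
\del^jp_m\ ,\quad\del^j\theta_{m-1}\qquad(j\ge0)\ ,\qquad
p_m\propto\Tr k^m\ ,\quad\theta_m\propto\Tr(c\,k^m)\ .\label{gens}
\ee
Here $m\ge2$, and $m$ is even unless $W$ is of type $A$. Since $\del$ is
injective on $\C$ and on $\HH$ at positive level, the $\delta$-cohomology of
$\C/\del\C$ is $\HH/\del\HH$.

\noindent\emph{The induced differential.}
For large $n$ the generators (\ref{gens}) remain independent on $\fa$, while
$\delta$-exact terms vanish there. The generators have no terms linear in
$v\in\fa^\perp$. Hence $\Delta$ induces a derivation $\bar\Delta$ of $\HH$,
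and its action on the $p_m$ can be read from (\ref{V}).

Give each eigenvalue $a_\ell$ the weight $w_\ell=1$. For types $B,C,D$ the
eigenvalues come in opposite pairs, and we add a point at zero with weight
$(m_{e_i}+4m_{2e_i})/m_{e_i\pm e_j}-2$. In the last four rows of the table
this weight is $-1,\,2,\,1,\,-2$ respectively \cite{Helgason}. In all cases
$\sum w_\ell=h$, and (\ref{V}) reads
\[
h\,V_y\,a_\ell=\sum_{r\ne\ell}w_r\,
\frac{(y_\ell-y_r)(a'_\ell-a'_r)}{a_\ell-a_r}\ .
\]
With the trace normalization, $\Delta$ restricts to $hV_c$ times a non-zero
constant independent of $n$, which we drop. Normalize
$p_m=\sum a_\ell^m$ and $\theta_m=\sum c_\ell a_\ell^m$, and set
\begin{align*}
L&=\sum_\ell w_\ell\log(\zeta-a_\ell)
 =h\log\zeta-\sum_m p_m\zeta^{-m}/m\ ,\\
\varphi&=\sum_\ell w_\ell c_\ell\log(\zeta-a_\ell)
 =-\sum_m\theta_m\zeta^{-m}/m\ .
\end{align*}
Comparing residues at $\zeta=a_\ell$ gives
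\be
\bar\Delta L=\del_\zeta L\;\del\varphi-\del L\;\del_\zeta\varphi\ .\label{lax}
\ee
As series in $1/\zeta$ over $\HH$, both sides are polynomial in $n$, so
(\ref{lax}) holds for every $n$. It has two consequences.

First, with $\nu=s/h$ the series $e^{\nu L}$ contains only integer powers of
$\zeta$, and
\[
\bar\Delta\,e^{\nu L}=\del_\zeta(e^{\nu L}\del\varphi)
-\del(e^{\nu L}\del_\zeta\varphi)\ .
\]
Its residue, which is $P_s$, is therefore a cocycle of $\HH/\del\HH$.

Second, filter $\HH$ by the number of generators in a monomial. The leading
part of $\bar\Delta$ is
\[
\Delta_0\,p_m=\frac{hm}{m-1}\,\del\theta_{m-1}\ ,\qquad\Delta_0\,\theta_m=0\ ,
\]
the latter because no generator has ghost number two. Since $h\neq0$, this
pairs off all the generators except the undifferentiated $\theta_m$. So any
$\Delta_0$-closed element with $d>0$ derivatives is exact. The same holds
modulo $\del$: if $\Delta_0f=\del g$ and $f$ has $d>0$ derivatives, then so
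has the closed element $g$; thus $g=\Delta_0g_1$, and $f-\del g_1$ is closed
and hence exact.

Elements of degree one have odd $d$, so there is no cohomology in that degree
for $\Delta_0$, nor therefore for $\bar\Delta$. It follows that $P_s$ extends
to a solution of (\ref{cons}).

\noindent\emph{Non-vanishing.}
It remains to check that $P_s\ne0$ on actual matrices.
\hfill\break
$\bullet$ For type $A$, expand $P_s$ in the independent elementary symmetric
functions $e_2,\ldots,e_n$. A monomial with $j$ factors has coefficient a
non-zero multiple of $\nu(\nu{-}1)\cdots(\nu{-}j{+}1)$. If $n\nmid s$, such
monomials of degree $s{+}1$ exist and their coefficients do not vanish.
\hfill\break
$\bullet$ Otherwise $P_s$ is the coefficient of $t^{s+1}$ in
$\prod_{i=1}^n(1-t^2a_i^2)^\nu$. For odd $s$ this vanishes only if $\nu$ is
an integer with $2n\nu<h\nu+1$. That happens only when $h=2n{+}1$ and
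$h\mid s$.

As an illustration, for the group $SU(n)$ direct application of (\ref{S})
gives the current
\[
\Tr k^4-\frac3{2n}(\Tr k^2)^2-\frac{n^2-9}{3n}\,\Tr k'^2\ .
\]
It vanishes identically for $n=3$, and for $n=2$ it is proportional to
(\ref{J4}) below for $S^3$.

\head{5. Details for the spheres}

\noindent\emph{The first correction in rank one.}
Suppose that a current on a space of rank one has the form
\be
J=T^p+\rho\,T^{p-2}|k'|^2+\tilde\rho\,T^{p-3}\la k,k'\ra^2+\ldots\label{rk1}
\ee
with $p\ge2$. The one-derivative part of $S_yJ$ is
\[
-\tfrac p2\,T^{p-1}\la y,k'\ra-2\big(\rho+p(p{-}1)\big)\,T^{p-2}R(y,k,k',k)\ .
\]
It must equal $\tau\,\del(T^{p-1}\la y,k\ra)$ for some
$\tau$.\footnote{For $CP^n$, with complex structure $I$, one may add
$\del(T^{p-1}\la y,Ik\ra)$. This vanishes in the configurations used here.}
Put $k'=y$. Taking $y$ parallel to $k$ gives $\tau=-p/(4p-2)$. Taking
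$y\in\m_\alpha$ then gives
\be
\rho=-p(p-1)\Big(1+\frac{T}{(4p-2)\,\alpha(k)^2}\Big)
\qquad\mbox{for every root }\alpha\ .\label{rho}
\ee
For $S^n$ we have $T=2(n{-}1)\alpha(k)^2$, and these two conditions exhaust
the one-derivative terms. When $p=2$ the only other term, $\Delta_y|k'|^2$,
is linear in the letters and so is a total derivative. Thus
\be
J_4=T^2-\tfrac23(n+2)\,|k'|^2\label{J4}
\ee
is conserved.

For spheres $\K=0$, so (\ref{complex}) gives no information. We adapt instead
the symbolic method by which Sanders and Wang \cite{SW} derive infinitely many
symmetries of a classical evolution equation from the first few.

Let $\C^0$ be the free polynomial algebra on
$B_{ij}=\la k^{(i)},k^{(j)}\ra$, $i\le j$, and let $\C^1$ be the free module
over it on the $\la y,k^{(j)}\ra$. Rescale $S$ by $2(n{-}1)$, so that $\delta$
is independent of $n$. All operations are then polynomial in $n$, and
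identities valid for large integers $n$ hold for indeterminate $n$.

At level six, $\C^0/\del\C^0$ has dimension 4 and $\C^1/\del\C^1$ has
dimension 3. So there is a solution $J_6$ of (\ref{cons}), as found in
\cite{KMS}. By (ii), $\hat J_4J_6$ is a total derivative, and $\hat J_4$
commutes with $\hat J_6$.

\noindent\emph{The operators at large $n$.}
Put $\epsilon=n^{-1/2}$ and $b_{ij}=\epsilon B_{ij}$. Contractions join
bilinears into chains and loops. A chain of $r$ of the $b$'s gives
$\epsilon^{r-1}b$, or a factor $\epsilon^r$ if it ends on $y$. A loop gives
$\epsilon^{r-2}$. Consider an element
\be
A=\epsilon^{-1}b_{jj}+A_2+O(\epsilon)\ ,\qquad A_2\ \mbox{quadratic in the
$b$'s}\ .\label{form}
\ee
As $\epsilon\to0$, $\hat A$ tends to a derivation which is linear on the
generators. The first term acts by $k\mapsto2(-1)^jk^{(2j+1)}$. The second
replaces a $b$ by derivatives of the factors of $A_2$.

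The current $J_4$ has the form (\ref{form}) after normalization, with $j=1$
and $A_2\propto b_{00}^2$. Identify the span $U$ of the $b_{ij}$ with the
symmetric polynomials in two variables $p,q$, so that $\del$ is
multiplication by $\pi=p+q$. On $U$ the limit of $\hat J_4$ is a non-zero
multiple of $p^3+q^3=\pi(\pi^2-3pq)$, plus a map into
$\pi\,{\mathbb C}[\pi]$. It thus equals $\pi\chi$, where $\chi$ commutes with
$\pi$ and raises the degree in $pq$ by exactly one, with constant leading
coefficient. Hence $U={\mathbb C}[\pi,\chi]\,b_{00}$ freely.

The part of $\C^0/\del\C^0$ of degree $r$ in the $b$'s is therefore the
symmetric part of
${\mathbb C}[\pi_1,\chi_1,\ldots,\pi_r,\chi_r]/(\sum\pi_i)$, and the limit of
$\hat J_4$ is multiplication by
\[
g_3=\sum_i\pi_i\chi_i\ .
\]
This is injective for $r\ge2$. For $r=1$ the space is spanned by the
$b_{jj}$, which have even level. On $\C^1/\del\C^1$ the multiplier is $g_3$
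plus a multiple of $(\sum\pi_i)^3$, with the $\pi_i$ now unconstrained. This
is injective above level one.

Normalize $J_6$ so that its leading term has order $\epsilon^{-1}$. That term
is annihilated by $g_3$, so it is $\epsilon^{-1}b_{22}$. Since $J_6$ has
definite parity under $(\epsilon,b)\mapsto(-\epsilon,-b)$ and is at most
cubic, it also has the form (\ref{form}). On $U$ the limit of $\hat J_6$
commutes with $\pi$ and $\pi\chi$, so it is multiplication by a polynomial
\[
g(\pi,\chi)=\gamma_1\pi\chi^2+\gamma_2\pi^3\chi+\gamma_3\pi^5\ .
\]
Here $\gamma_1\ne0$, because $p^5+q^5$ raises the degree in $pq$ by two,
whereas the contribution of $A_2$ has bounded degree.

Put $g_5=\sum_ig(\pi_i,\chi_i)$. For $r\ge3$, $g_3$ is a quadratic form of
rank at least four and so is irreducible. If it divided $g_5$ it would divide
$\sum\pi_i\chi_i^2$. This is impossible, since for distinct $\chi_i$ we can
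solve $\sum\pi_i=\sum\pi_i\chi_i=0$ with $\sum\pi_i\chi_i^2\ne0$.

\noindent\emph{Construction of the currents.}
We work modulo $\del$. Suppose that $J=b_{jj}+O(\epsilon)$, of level
$2j{+}2$, satisfies $\hat J_4J=\epsilon^NF+\ldots$ with $N\ge1$. Then
$\hat J_4\hat J_6J=\hat J_6\hat J_4J=O(\epsilon^N)$. As $g_3$ is injective at
odd level, $\hat J_6J=\epsilon^NF_1+\ldots$ with $g_3F_1=g_5F$. We claim that
$g_3$ divides $F$.
\hfill\break
$\bullet$ For $r\ge3$ this holds because $g_3$ and $g_5$ are coprime.
\hfill\break
$\bullet$ For $r=2$, $F$ has odd level and so is odd in $\pi_1=-\pi_2$. By
symmetry it is then odd under $\chi_1\leftrightarrow\chi_2$, and hence
divisible by $g_3=\pi_1(\chi_1-\chi_2)$.
\hfill\break
$\bullet$ For $r=1$ there are no terms of odd level.

Subtracting $\epsilon^NF/g_3$ from $J$ increases $N$. We obtain a power
series with $\hat J_4J=0$. Then $\hat J_4SJ=S\hat J_4J=0$, and injectivity
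gives $SJ=0$. So at each even level the map
$S:\C^0/\del\C^0\to\C^1/\del\C^1$ has a kernel for indeterminate $n$. It is a
finite matrix with polynomial entries, and therefore has a kernel for
\emph{every} value of $n$.

Finally, fix an integer $n\ge2$ and a non-zero element $J$ of that kernel. We
must check that it does not become trivial on $n$-component vectors. Apply
the argument of section 3 to its lowest part $J_d$. The step involving
$\delta$ is independent of $n$, so it can be carried out on vectors with
sufficiently many components. The restriction of $\Delta_yJ_d$ to $\fa$ is
$-\frac12(n{-}1)V_yf$, since both are polynomial in $n$ and they agree for
large $n$. As $n\ne1$, the rest of the argument gives $d=0$. Thus $J$ contains
$T^{j+1}$, which completes the proof of (iii).

\head{6. Details for the anomalous models}

Let $J$ be a non-trivial solution of (\ref{cons}) with $s\ge2$ and
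$\del^\dagger J=0$. Then $S^2J=\del S\Theta$, so (\ref{serre}) shows that
$M_{E(\omega)}J$ is a total derivative. It also lies in $\ker\del^\dagger$,
and hence
\be
M_{E(\omega)}J=0\qquad\mbox{for all }\omega\in\K\ .\label{extra}
\ee
As a map on $\Lambda^2\m$,
$E(y\wedge\ty)=\frac12\sum_u[\kappa u,y]\wedge[u,\ty]$. This is a combination
of Casimir operators and the identity, so it is symmetric and preserves $\K$.

By Cartan's classification \cite{Helgason}, each space outside the Yangian
list is of at least one of two kinds.

\noindent$\bullet$ \emph{The operator $\kappa$ has two distinct eigenvalues,
one of them belonging only to an ideal $\mathfrak u(1)$ or
$\mathfrak{sp}(1)$ which acts on $\m$ by complex structures $I_i$.} This
covers $CP^n$ and $HP^n$ for $n\ge2$, $SU(2n)/S(U(n){\times}U(n))$,
$SO(2n)/U(n)$, $Sp(n)/U(n)$, the two exceptional hermitian spaces, and the
five exceptional quaternionic spaces. (For the last, the ratio of the
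eigenvalues is $\frac13,2,3,5,9$ for $G_2,F_4,E_6,E_7,E_8$.) On $\K$, $E$ is a
non-zero multiple of $\sum_iI_i\otimes I_i$. The eigenvalues of this are
$\pm1$, or $3$ and $-1$, so $E$ is invertible on $\K$.

\noindent$\bullet$ \emph{Grassmannians with $p>q\ge2$.} On the two factors
$\kappa$ takes different values, in the ratio $p{-}2:q{-}2$, $\ p:q$ or
$p{+}1:q{+}1$ in the real, complex and quaternionic cases. In terms of
$p{\times}q$ matrix units, $e_{11}$ and $e_{22}$ lie in $\fa$, and
$\la E(e_{11}\wedge e_{22})e_{21},e_{12}\ra$ is a non-zero multiple of the
difference of these values.

\noindent\emph{Rank at least two.}
In both cases $E$ is non-zero on $\Lambda^2\fa\subset\K$. The derivative-free
part of (\ref{extra}) says that $a\wedge\nabla P(a)$ is orthogonal to $E(\K)$
for all $a\in\fa$. It lies in $\K$, so $E$ annihilates it. These elements
span a $W$-submodule of $\Lambda^2\fa$, and $\Lambda^2\fa$ is irreducible by
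a theorem of Steinberg \cite{Bourbaki}. They must therefore all vanish, so
$P$ is proportional to a power of $T$. But then (\ref{period}), with $y$
orthogonal to $a$, forces $s=1$.

\noindent\emph{Rank one.}
The spaces are $CP^n$ and $HP^n$ with $n\ge2$. Here $E(\K)=\K$, so $J$ is
invariant under the whole of $\mathfrak{so}(\m)$. Modulo total derivatives it
then has the form (\ref{rk1}). Both $\alpha$ and $2\alpha$ are roots, and
(\ref{rho}) cannot hold for both. This proves (v).

\head{7. Comparison with the non-local charges}

Results (iii) and (v) show that a classical target has a higher-spin local
charge if and only if it is in the Yangian list, and that it then has
infinitely many. The two kinds of anomaly have a similar origin. The non-local
charge is endangered when the ideals of $\h$ enter the current product with
different coefficients \cite{AFG,EKY}. The local charges are lost when
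$\kappa$ distinguishes those ideals in (\ref{serre}).

For types $B$ and $C$ the classical charges (\ref{Ps}) commute for any value
of $h$ \cite{PCM,EM}. Quantization selects one value, and it is not the
Coxeter number $2n$. The values $2n{-}1$ and $2n{+}2$ are those in the mass
formulas $\sin(\pi j/h)$ of the $SO(2n{+}1)$ and $Sp(n)$ S-matrices
\cite{ORW}. For $Sp(2n)/Sp(n){\times}Sp(n)$ it was remarked in \cite{EKMY}
that the masses proposed in \cite{Babichenko} are those of $A_{2n}^{(2)}$ Toda
theory. This agrees with our value $h=2n{+}1$, which came from the root
multiplicities alone, and the spins in that row are exactly the exponents of
$A_{2n}^{(2)}$. We note also that section 5 gives, for $n$ free bosons,
commuting $O(n)$-invariant charges of every odd spin, as sought in
\cite{Vitchev}.

Some cases allowed by (ii) remain undecided. For type $D_n$ there may be an
additional, Pfaffian, charge whenever $s$ is an odd multiple of $n{-}1$. The
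first is known to survive \cite{PCM,EKY}, but our trace complex does not
contain them. For $Sp(2n)/Sp(n){\times}Sp(n)$ with $n\ge2$ we have not settled
the odd multiples of $2n{+}1$. For exceptional members of the Yangian list we
have (i) and (ii) but no existence theorem, and the bound need not be
attained: on $F_4/Spin(9)$ a spin-4 current would have the form (\ref{rk1}),
which (\ref{rho}) excludes. In each of these cases (\ref{cons}) reduces the
question, at any given spin, to finite linear algebra. Non-perturbative
effects, such as those of a $\theta$-term, lie outside our analysis.

\head{Appendix A: the commutator of two anomaly operators}

We prove (\ref{serre}), suppressing the sum over pairs $y,\ty$. Extend $X(z)$
to a Laurent series by adding $-\sum_nz^{-n}\nabla_n/n$. Treat its
coefficients as commuting symbols, with the Poisson bracket given by a single
commutator. By the Bianchi identity and integration by parts, the variation
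of $\Res R(y,X,k,X)$ under $X\to X+Y$ is $3\,\Res R(y,X,k,Y)$. Hence $S_y$
has symbol $-\frac13\Res R(y,X,k,X)$, and
\[
\{S_y,k\}=[\Gamma,k]-z^{-1}[y,M]\ ,\qquad\Gamma=[y,X]\ ,\qquad
M=\tfrac12\Res[X,k]\ ,
\]
where $\la u,M\ra$ is the symbol of $M_u$.

Let $\tilde\Gamma=[\ty,X]$. By the Jacobi identity and $\sum[y,\ty]=0$, the
series $\{S_y,\tilde\Gamma\}-\{S_\ty,\Gamma\}-[\Gamma,\tilde\Gamma]$ has zero
$z$-derivative. It equals its constant term $-\Omega$, where
$\Omega=\Res z^{-1}[\Gamma,\tilde\Gamma]$. Put $\Omega_u=\la u,\Omega\ra$.
Ignoring the coefficient of $z^{-1}$, we then have
\begin{align*}
\{\{S_y,S_\ty\},k\}&=-[\Omega,k]
+z^{-1}\big([\Gamma,[\ty,M]]-[\tilde\Gamma,[y,M]]\big)\ ,\\
\{\Omega_u,k\}&=-z^{-1}\big([\Gamma,[\ty,u]]-[\tilde\Gamma,[y,u]]\big)\ .
\end{align*}
It follows that $\{S_y,S_\ty\}=-\la\Omega,M\ra$. So, with $\Omega_u$
normal-ordered, the operator $[S_y,S_\ty]+\sum_u\Omega_uM_u$ has no quartic
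part. It preserves the level and annihilates 1. It is therefore a linear
vector field, and we need only evaluate it on $x_n$.

Let $v$ run over an orthonormal basis of $\m$. For $a,b\in\m$ and $w\in\h$,
\begin{gather*}
\sum_v[[a,v],[b,v]]=\tfrac12\kappa[a,b]\ ,\qquad
\sum_v[[[a,v],w],v]=\tfrac12[\kappa w,a]\ ,\\
\sum_u[u,[w,[a,u]]]=\tfrac12[(1-\kappa)w,a]\ .
\end{gather*}
The first follows by applying $-\sum_v{\rm ad}_v^2$ to $[a,b]$, since this
operator is $\frac12$ on $\m$ and $1-\kappa$ on $\h$. The second is its
transpose. The third follows by applying the Casimir of $\h$ to $[w,a]$.

Now (\ref{S}) gives
\[
\Delta_\ty\delta_y\,x_n=-\frac{n-1}n\sum_v[[y,[[\ty,v],x_n]],v]
-\sum_{p=1}^{n-1}\frac{n-p}{np}\sum_v[[y,v],[[\ty,v],x_n]]\ .
\]
On antisymmetrizing in $y$ and $\ty$, the last term vanishes by the first
identity. The second identity then gives
$[S_y,S_\ty]\,x_n=\frac{n-1}nE(\omega)x_n$. From the formula for
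$\{\Omega_u,k\}$ and the third identity,
$\sum_u\Omega_uM_u\,x_n=\frac1nE(\omega)x_n$. The sum is $E(\omega)x_n$ for
every $n$, as required.

\head{Appendix B: the cohomology of single traces}

Since $\delta$ is a derivation which preserves single traces, it suffices to
find its cohomology on these. Let $\Z$ be the span of graded-cyclic words of
positive level in the $x_n$ and $c$, with $c^2=0$. The odd series
$\Gamma=cX-Xc$ satisfies
\be
\delta k=\Gamma k-k\Gamma\ ,\qquad\delta\Gamma=\Gamma^2\ .\label{cobar}
\ee
Let $\Y$ be the span of cyclic words in \emph{independent} letters $x_n$ and
$\Gamma_n$, $n\ge1$, with the differential (\ref{cobar}). This is the
large-rank form of a complex studied in \cite{FGT}.

\noindent$\bullet$ \emph{Cohomology of $\Y$.}
With an odd variable $\vartheta$, (\ref{cobar}) reads
$\delta(\Gamma+\vartheta k)=(\Gamma+\vartheta k)^2$. So $\Y$ is dual to the
reduced cyclic complex of the algebra ${\mathbb C}[z,\vartheta]$. For a free
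graded-commutative algebra, the Hochschild homology is the space of
differential forms, and the reduced cyclic homology is its quotient by exact
forms and constants \cite{Loday}. Here $j$-forms correspond to words with
$j{+}1$ letters. A basis of the quotient is
\[
z^i\vartheta\,(d\vartheta)^{m-1}\quad(m\ge1,\ i\ge0)\ ,\qquad
z^i(d\vartheta)^m\quad(m\ge0,\ i\ge1)\ ,
\]
where $m$ counts the letters $x_n$. The cohomology of $\Y$ thus lies in ghost
numbers zero and one, and the former part has basis $\del^i\Tr k^m$.

Define odd derivations ${\sf d}:x_n\mapsto\Gamma_n\mapsto0$ and
$\iota:\Gamma_n\mapsto nx_n\mapsto0$. Both anticommute with $\delta$, and
${\sf d}\iota+\iota{\sf d}$ is the level. Hence $\Y$ is the direct sum of two
copies of the complex $\Y/{\sf d}\Y$, one shifted in ghost number by one. The
cohomology of $\Y/{\sf d}\Y$ therefore has basis $\del^i\Tr k^m$.

\noindent$\bullet$ \emph{Cohomology of $\Z$.}
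Substituting $\Gamma_n=[c,x_n]$ turns ${\sf d}$ into the graded commutator
with $c$. We obtain maps of complexes
\[
\phi_0:\Y/{\sf d}\Y\to\Z\ ,\quad w\mapsto\Tr w\ ;\qquad
\phi_1:\Y/{\sf d}\Y\to\Z/{\rm im}\,\phi_0\ ,\quad w\mapsto\Tr(cw)\ .
\]
The second is well defined and surjective, because $c^2=0$ and moving $c$
past a letter produces only a $\Gamma_n$. A cyclic word in $\Z$ is a cyclic
word in the letters $x_n$ and $cx_n$. So at each level
$\dim\Z=\dim\Y=2\dim\Y/{\sf d}\Y$, which forces $\phi_0$ to be injective and
$\phi_1$ to be bijective. The long exact sequence shows that the cohomology
of $\Z$ has basis $\del^i\Tr k^m$ and $\del^i\Tr(c\,k^m)$, with $m\ge1$ and
$i\ge0$.

\noindent$\bullet$ \emph{Traces containing $\Sigma$.}
Here $2\,\Tr(\Sigma cw)=\Tr(\Sigma\,{\sf d}w)$, so the substitution maps the
twisted version of $\Y$ onto that of $\Z$. By the same dimension count it is
an isomorphism. The twist is the automorphism $\vartheta\mapsto-\vartheta$.
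It gives the Koszul complex for Hochschild homology the differential
$d\vartheta\mapsto2\vartheta$, which is acyclic for $m>0$. By Connes' exact
sequence \cite{Loday} the cyclic homology then also vanishes for $m>0$. The
only classes left are $\Tr(\Sigma\Gamma_n)$. These are odd under
transposition, and so are absent for the real and quaternionic Grassmannians.

Each of the remaining conditions of section 4 selects a direct summand of the
complex. Tracelessness removes $\del^i\Tr k$. When $v^t=-v$, the classes with
an odd number of matrix factors are removed. What is left is the list
(\ref{gens}).

\end{document}
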